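# Arational trees without the smallness hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reynolds classified the very small actions of a free group on ℝ-trees that no proper free factor reduces. We remove the hypothesis "very small", and assume neither stability nor faithfulness. Up to morphisms that preserve translation lengths on all proper free factors, only one further family has to be added: trees lying between the dual tree of a foliation on a punctured surface and that of the same foliation on the closed surface. In particular, every minimal arational action is indecomposable.

## 1. Introduction

Let $F$ be a free group of rank $N\ge2$. A *tree* is an ℝ-tree with an isometric $F$-action, and $\ell_T$ is its translation length function. Maps between trees are equivariant. A *morphism* is a map such that every arc is a finite union of subarcs on which it is isometric. An element of $F$ is *simple* if it lies in a proper free factor.

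A finitely generated subgroup $A$ is *discrete* on $T$ if $\inf_{a\in A\smallsetminus\{1\}}\ell_T(a)>0$. Equivalently, $A$ acts freely and simplicially on its minimal subtree $T_A$; equivalently, it acts metrically properly. We call $T$ **arational** if every proper free factor is discrete on $T$ but $F$ is not.

Reynolds instead requires that no nontrivial proper free factor *reduce* $T$, that is, act with dense orbits on a subtree (possibly a point). In §6 we check that this is equivalent to discreteness of all proper free factors, for arbitrary actions.

A nondegenerate tree is *indecomposable* if, for any arcs $I,J$, there are translates $g_1I,\dots,g_nI$ covering $J$ with every $g_iI\cap g_{i+1}I$ nondegenerate. Such a tree is minimal and has dense orbits, and its image under a morphism is indecomposable [Gui].

**Surface trees.** Suppose $F=\pi_1(\Sigma\smallsetminus\{p\})$, where $\Sigma$ is a closed surface, orientable or not. Let $c$ be the *boundary element*, represented by a loop around $p$. Take a measured foliation of $\Sigma$ with no closed leaves or saddle connections. Here $p$ counts as a singularity with $m\ge1$ prongs, and all other singularities have at least three prongs.

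The dual $F$-tree $S$ is a *punctured surface tree*. Its nontrivial point stabilizers are the conjugates of $\langle c\rangle$. If $m\ge2$, we may forget $p$. This gives the *closed surface tree* $\bar S$, on which $F$ acts through $\pi_1\Sigma$, and a natural morphism $S\to\bar S$.

### Previous results

**Theorem (Reynolds [Rey]).** *A minimal very small tree that is not free simplicial has no reducing factor if and only if it is free and indecomposable, or is a punctured surface tree.*

These trees describe the boundary of the free factor complex [BR, Ham]. Horbez extended the dichotomy to free products [Hor1], and Guirardel and Horbez developed that theory further [GH]. These extensions still assume that the action is very small.

For other actions, the structure theorems of Rips theory require stability hypotheses [BF, Gui]. The Nielsen method of Kapovich and Weidmann [KW] does not, but it produces short generators and gives no classification. Related results on generating tuples of orbifold groups appear in [Dut]. I know of no classification of arational actions beyond the very small case.

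### New results

**Theorem A.** *Let $T$ be any minimal tree. Then $T$ is arational if and only if there is a morphism $R\to T$ such that $\ell_R(g)=\ell_T(g)$ for every simple $g$, where $R$ is one of the following:*

1. *a free indecomposable tree;*
2. *a punctured surface tree;*
3. *a minimal tree through which a natural map $S\to\bar S$ factors by morphisms $S\to R\to\bar S$.*

Thus the theorem determines exactly which actions of the proper free factors can occur together. The morphism cannot simply be dropped; see Remark 6.1. For very small trees, equality of lengths on simple elements was studied in [Hor2].

An arc is *stable* if all its subarcs have the same pointwise stabilizer.

**Corollary B.** *Let $T$ be a minimal arational tree.*

1. *$T$ is indecomposable.*
2. *If $T$ has a stable arc and the action is faithful, then $T$ is free and indecomposable or is a punctured surface tree.*
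3. *If $T$ has a stable arc and the action is not faithful, then, modulo its kernel, the action is dual to an arational measured foliation on a compact 2-orbifold.*

The proof uses Reynolds's theorem as an input. We fold a graph towards $T$ along several pairs of paths, called zippers. The main new step, Proposition 4.3, treats two or more zippers whose total length exceeds the volume of the graph. It shows that there are then exactly two, and that they produce a surface.

The foliated complexes and the use of free arcs come from Rips theory [BF, GLP]. Lemma 3.5 follows the treatment of closed Nielsen paths in [BH]. The picture behind Proposition 4.4 is the moving puncture of [LMS].

## 2. Two facts about surfaces

A *direction* at a point is a germ of arcs starting there. A *turn* is a pair of distinct directions at one point. A morphism *folds* a turn if it identifies its two directions.

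**Lemma 2.1.** *Let $S$ be a punctured surface tree.*

*(a) If a morphism from $S$ folds a turn $\{d,cd\}$ at the fixed point of $c$, then $m\ge2$.*

*(b) If $m\ge2$, every element elliptic in $\bar S$ acts trivially on $\bar S$, and every proper free factor is discrete on $\bar S$.*

*Proof.* (a) If $m=1$, a transversal crosses a translate of $\{d,cd\}$ whenever it meets the prong at $p$. This prong is dense. A map folding the turn would therefore be isometric on no arc.

(b) The group $\pi_1\Sigma$ acts freely on $\bar S$, since there are no closed leaves or saddle connections. This proves the first assertion.

The element $c$ is not simple, since $\pi_1\Sigma$ is freely indecomposable and not cyclic. By Magnus's Freiheitssatz, each proper free factor $A$ embeds in $\pi_1\Sigma$. Its image is free, so it has infinite index. If $N=2$, then $A$ is cyclic and we are done.

Otherwise $\Sigma$ is hyperbolic. By Scott's theorem [Sco], $A$ is the fundamental group of a proper compact subsurface of a finite cover. The lifted foliation has no closed leaves or saddle connections, so its geodesic lamination is minimal and filling. It therefore meets the subsurface in finitely many families of parallel compact arcs. Lengths of elements of $A$ are nonnegative integer combinations of the weights of these families. Since $A$ acts freely, it is discrete. ∎

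## 3. Zippers

In §§3–4, fix a minimal arational tree $T$.

A *model* of $T$ is a finite metric graph $G$ with $\pi_1G=F$, together with a morphism $f:\tilde G\to T$ such that at every point some turn is not folded. Write $\eta=\operatorname{vol}G$. *Vertices* are points of valence at least three.

A turn is *legal* if $f$ does not fold it. A path, parametrized by arclength, is *legal* if $f$ embeds it isometrically. Every legal arc extends to a legal line. We use the same terms in $G$ and in $\tilde G$.

A *zipper* of length $L>0$ is a pair of legal paths $u,v:[0,L]\to\tilde G$, its *legs*, with $fu=fv$, $u(0)=v(0)$, and distinct initial directions. The point $u(0)$ is its *cusp*, and the initial directions form its *cusp turn*. A cusp is necessarily a vertex. A *system* consists of zippers $(u_j,v_j)$ of lengths $L_j$, for $1\le j\le b$, whose cusps lie in distinct orbits.

For $t\in\prod_j[0,L_j]$, put $|t|=\sum t_j$. Call $t$ *subcritical* if $|t|<\eta$ and *critical* if $|t|=\eta$. Inequalities between parameters are coordinatewise.

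For every $g\in F$ and every $j$ with $t_j>0$, attach a triangle to $\tilde G$ by gluing two of its sides to $gu_j[0,t_j]$ and $gv_j[0,t_j]$. The resulting complex $X_t$ is contractible, and $F$ acts on it freely and cocompactly. Foliate each triangle by *rungs* joining $gu_j(r)$ to $gv_j(r)$, for $0<r\le t_j$. Such a rung has *type* $j$ and *height* $r$. It is a *top rung* if $r=t_j$.

The points of $\tilde G$, joined by the rungs, form a graph. Its components are the *leaves*, and we write $x\sim_t x'$ for points in the same leaf. The map $f$ is constant on leaves. A leaf is *regular* if it contains no vertex of $\tilde G$ and no top rung. Finite leaves have trivial stabilizer, because $F$ acts freely and is torsion-free.

**Lemma 3.1.** *(a) Leaves are trees. If $x\sim_t x'$ and $x\neq x'$, then $[x,x']$ crosses a translate of a cusp turn.*

*(b) The set $\{(x,x',t):x\sim_t x'\}$ is closed.*

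*(c) For $g\ne1$, the set of $t$ for which $g$ stabilizes a leaf of $X_t$ is closed.*

*Proof.* Take a nontrivial leaf path from $x$ to $x'$ that repeats no rung. Replace each rung by the arc of $\tilde G$ with the same endpoints. This arc passes through the cusp of its triangle. Distinct rungs lie in distinct triangles, since $f$ is injective on legs.

Consider a rung of height $r$ with cusp $P$, and either direction of its cusp turn. By parity, that direction lies in $[x,x']$ or in the arc of another rung. Suppose the latter, and let the other rung have height $r'$ and cusp $P'\ne P$. Computing $d(f(P),f(x))$ along both arcs gives
$$r'=r+d(P,P')>r.$$
Applying this to a rung of maximal height proves (a).

Iterating shows that every cusp used lies within $\max L_j$ of $[x,x']$. So only finitely many triangles can occur when $x,x'$ range over a compact set. In a convergent sequence of triples we may therefore fix the sequence of triangles and pass to the limit. This proves (b).

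If $x\sim_tgx$, the arcs above cover $[x,gx]$, which meets the axis of $g$. The leaf thus comes within $\max L_j$ of that axis. Being $g$-invariant, it meets a compact set independent of $t$. Now (c) follows from (b). ∎

**Lemma 3.2.** *The complex $X_t$ has a finite regular leaf if and only if $t$ is subcritical. In that case all leaves are finite, and $\tilde G/{\sim_t}$ is the universal cover of a model $G_t$ of volume $\eta-|t|$.*

*Proof.* Suppose $\lambda$ is a finite regular leaf. It has a foliated product neighbourhood, so it separates $X_t$. Its translates define a splitting of $F$ with trivial edge groups. A legal line through a point of $\lambda$ crosses $\lambda$ exactly once, so both sides of $\lambda$ are unbounded. Hence no component of $X_t\smallsetminus F\lambda$ is $F$-invariant.

The stabilizer of each component is therefore a proper free factor. It acts cocompactly on the closure of that component and properly on $T$. Thus every leaf is finite.

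Subdivide $\tilde G$ along the finitely many orbits of nonregular leaves. Then $\sim_t$ identifies edges isometrically, and the quotient is a graph with a free cocompact action. It is a tree because regular leaves separate $X_t$. Legal turns descend to legal turns, so we obtain a model. Each leaf has one more point of $\tilde G$ than it has rungs. Integrating over $G_t$ gives $\operatorname{vol}G_t=\eta-|t|$, so $t$ is subcritical.

Conversely, the rungs define a measure-preserving graphing of $G$ of cost $|t|$. On the union of its infinite components, its cost is at least the measure of that union [Lev]. By counting, the same holds on the union of the finite components that are not trees. If $|t|<\eta$, a set of positive measure therefore lies in components that are finite trees. Almost all of these lift to finite regular leaves. ∎

We will repeatedly use the following consequence. Let $Q$ be a finite subtree of a leaf of $X_L$, containing no vertex of $\tilde G$. Let $\mu_j(Q)$ be the least height of a type $j$ rung leaving $Q$, or $L_j$ if there is none. Then
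$$\sum_j\mu_j(Q)\le\eta.\tag{1}$$
Otherwise, choose $t_j<\mu_j(Q)$ with $|t|>\eta$, avoiding the heights of the rungs in $Q$. Then $Q$ contains a finite regular leaf of $X_t$, contradicting Lemma 3.2.

Now let $t$ be critical. Let $s$ increase to $t$, with $s_j<t_j$ whenever $t_j>0$. The metrics of the trees $\tilde G_s$ pull back to decreasing pseudometrics on $\tilde G$. Let $S_t$ be the metric quotient of their limit.

**Lemma 3.3.** *$S_t$ is a minimal, very small, arational tree. The map $f$ factors through morphisms $\tilde G\to S_t\to T$, and the fibres of $\tilde G\to S_t$ are the $\sim_t$-classes.*

*Proof.* The space $S_t$ is connected and $0$-hyperbolic, hence an ℝ-tree. Legal paths embed in it, so both maps are morphisms. It is a union of lines and lies within bounded distance of an orbit, so it is minimal. As a limit of free simplicial actions, it is very small [CL]. Since $\ell_{S_t}\ge\ell_T$, proper free factors are discrete. Since $\operatorname{vol}G_s\to0$, the group $F$ is not.

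The endpoints of each rung have the same image in $S_t$. For the converse, first let $\alpha,\alpha':[0,k]\to\tilde G$ be legal paths with the same parametrized image in $S_t$. Their corresponding endpoints become arbitrarily close in $\tilde G_s$. So, for $0<r<k$, the point $\alpha(r)$ eventually lies on $\alpha'$ in $\tilde G_s$. Applying $f$ shows that it equals $\alpha'(r)$. Lemma 3.1(b) gives $\alpha(0)\sim_t\alpha'(0)$.

Now suppose $x,x'$ have the same image in $S_t$. The arc $[x,x']$ contains finitely many preimages of this point. Between consecutive ones, its image leaves and returns through the same direction. The preceding paragraph shows that consecutive preimages are equivalent. ∎

By Reynolds's theorem, if some leaf of $X_t$ has nontrivial stabilizer, then $S_t$ is a punctured surface tree.

**Lemma 3.4.** *Let $t$ be critical and let $I$ be a legal arc. For $s$ close enough to $t$, the arc $I$ maps onto $G_s$.*

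*Proof.* Otherwise, along a sequence increasing to $t$, the fundamental groups of the images of $I$ form an increasing chain of proper free factors. This chain stabilizes at some $A$. Once $\operatorname{vol}G_s<|I|$, the image of the immersed path $I$ contains an embedded loop. So $A$ has nontrivial elements of arbitrarily small length in $T$, a contradiction. ∎

A *cycle* of $X_t$ is an embedded cycle in the image of a leaf in $X_t/F$. Since leaves are trees, a cycle exists exactly when some leaf has nontrivial stabilizer. There are no cycles at subcritical parameters.

For $s<t$, let $V_j$ be the path in $G_s$ that runs backwards along $u_j[s_j,t_j]$ and then along $v_j[s_j,t_j]$. If $t$ is critical, these paths have total length $2\operatorname{vol}G_s$.

**Lemma 3.5.** *Let $t>0$ be critical. Every cycle of $X_t$ contains the top rung of each type. For $s<t$ close to $t$, it determines a loop in $G_s$ that traverses each $V_j$ once. This loop is immersed, crosses every edge exactly twice, and represents the boundary element of $S_t$, up to conjugacy and inversion.*

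*Proof.* A cycle missing a top rung would survive at a subcritical parameter. Choose $s$ above the heights of all its other rungs. Collapsing those rungs and pushing the top rungs onto the paths $V_j$ gives a loop of length $2\operatorname{vol}G_s$.

Its class is nontrivial and elliptic in $T$, hence not simple. An immersed loop crossing some edge at most once represents a simple element. So every non-simple element has length at least $2\operatorname{vol}G_s$. Our loop is therefore immersed, crosses each edge twice, and is not a proper power. Being elliptic in $S_t$, it represents the boundary element. ∎

## 4. Systems with surplus

A system has *surplus* if $|L|>\eta$. It is *trivalent* if its cusps are trivalent. At a trivalent cusp, call the directions of the cusp turn the *branches*, and the third direction the *stem*. A legal path through the cusp uses the stem and one branch.

In a trivalent system, a *node* is a vertex that is not a cusp. A turn at a node is *used* if a leg crosses it. The *complexity* $\kappa$ is the number of used turns in $G$.

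Let $\Lambda$ be the countable ℚ-span of the edge lengths of $G$. Within one leaf, all heights of rungs and all distances from points to vertices agree up to sign modulo $\Lambda$. A subcritical parameter is *generic* if its coordinates are linearly independent over ℚ modulo $\Lambda$. A critical parameter is *generic* if its first $b-1$ coordinates are.

Given a generic subcritical $s$ and $s<s'\le L$, we can *advance* to $G_s$, keeping the legs restricted to $[s_j,s'_j]$. A new parameter $r$ corresponds to the old parameter $s+r$. The new system has surplus exactly when $|s'|>\eta$.

**Lemma 4.1.** *Advancing produces a trivalent system. If the original system is trivalent, then:*

*(a) Every direction at the image of a node is the image of a direction at a node.*

*(b) Every new used turn is the image of an old used turn $\theta$ with the following property. Some embedded leaf path in $X_{s'}$ starts with a rung whose leg crosses $\theta$ there, has no node in its interior, and ends with a rung of some type $j$ whose height lies in $(s_j,s'_j)$.*

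*In particular, advancing does not increase $\kappa$.*

*Proof.* By genericity and triviality of leaf stabilizers, a leaf of $X_s$ containing a top rung contains no vertex and no other top rung. Deleting that rung leaves two pieces, each with two classes of directions. The top rung identifies one pair of classes. So the new cusps are trivalent, have distinct branches, and lie in distinct orbits.

Suppose the old system is trivalent. At any point other than a node there are two classes of directions, because the branches of each old cusp are identified. Every legal path through the point uses both classes. A rung that is not a top rung identifies the turns crossed by its two legs. Consequently, a leaf without nodes or top rungs gives a point of valence two.

In a leaf containing a node, transport a direction, or a turn crossed by a leg, along the leaf to the first node encountered. This proves (a) and (b). ∎

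**Lemma 4.2 (unfolding).** *In a trivalent system with surplus, suppose a direction $e$ at a node $q$ belongs to exactly one used turn $\{e,e'\}$. Suppose also that some legal turn at $q$ does not involve $e$. Then there is a trivalent system with surplus, with $b+1$ zippers and smaller complexity.*

*Proof.* Let $q'$ lie at a small distance $\varepsilon$ from $q$ in direction $e'$. Detach the edge end $e$ from $q$, prolong it by a copy of $[q,q']$, and attach it at $q'$. Map the copy to $T$ as the original is mapped. The result is a model, thanks to the remaining legal turn at $q$.

All legs lift, since the only used turn involving $e$ is $\{e,e'\}$. The two copies of $[q',q]$ form a new zipper with trivalent cusp $q'$. Volume and total zipper length both increase by $\varepsilon$. The turn $\{e,e'\}$ is now crossed at a cusp, so $\kappa$ decreases. ∎

**Proposition 4.3.** *If a system with $b\ge2$ zippers has surplus, then $b=2$, and $X_t$ has a cycle for some critical $t$ with $0<t<L$.*

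*Proof.* By advancing, we may assume the system is trivalent. We argue by induction on $\kappa$, for all $b\ge2$ at once. Advancing to a generic subcritical parameter near $(\eta/|L|)L$, we may also assume $L_j>\eta$ for all $j$.

Choose a generic critical $t>0$. If $X_t$ has a cycle, Lemma 3.5 gives $t_1\equiv\pm t_2\pmod\Lambda$. This forces $b=2$, and we are done.

Assume that $X_t$ has no cycle. Then $N\ge3$. Indeed, in rank two the commutator of a basis has length at most $4\operatorname{vol}G_s$ in every $G_s$, so it would be elliptic in $S_t$.

**Step 1: there is a node.** Otherwise $G$ is trivalent and $b=2N-2\ge4$. Apply (1) to single points $z$, and integrate:
$$\sum_j\int_G\mu_j(z)\,dz\le\eta^2.$$
For $r<L_j$, the set $\{\mu_j\le r\}$ has measure at most $2r$. Hence
$$\int_G\mu_j\ge\int_0^{\eta/2}(\eta-2r)\,dr=\eta^2/4.$$
Equality would force the path formed by the two legs up to time $\eta/2$ to cover almost every point of $G$ exactly once. Every trivalent vertex would be an endpoint of that path, which is impossible since there are at least four. So the sum exceeds $b\eta^2/4\ge\eta^2$, a contradiction.

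**Step 2: each direction at a node belongs to at least two used turns.** By (1), a point very close to the node is met by a leg at time at most $\eta<L_j$. That leg crosses the node. So every direction belongs to at least one used turn.

If $e$ belongs only to $\{e,e'\}$, a used turn containing a third direction is legal and avoids $e$. Lemma 4.2 then gives a system with surplus, at least three zippers, and smaller complexity. This contradicts the induction hypothesis.

**Step 3: a finite tree hanging from one rung.** Choose $\delta>0$ smaller than half of every edge length, and smaller than all $t_j/4$ and $(L_j-\eta)/2$. An *approach arc* is an oriented arc of length $\delta$ ending at a node.

For $s<t$ close to $t$, almost every point of $G_s$ is crossed in both directions by approach arcs. To see this, use Lemma 3.4 to choose a generic $s$ for which the interior of an approach arc passes through the image of a node. By Lemma 4.1(a), just after leaving that point it coincides with a reversed subarc of an approach arc. Now apply Lemma 3.4 to this subarc.

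Choose such a generic $s$, with $s_j>3t_j/4$ and $s_i\not\equiv\pm t_j\pmod\Lambda$ for all $i,j$. By Lemma 3.4, arrange also that each $u_j[t_j/2,3t_j/4]$ maps onto $G_s$.

The endpoints of the paths $V_j$ are not vertices of $G_s$. Since $X_t$ has no cycle, some point is the endpoint of exactly one of their legs. The multiplicity with which the $V_j$ cover $G_s$ changes at this point. This multiplicity has mean two. It cannot vanish on an arc, as that would give a finite regular leaf of $X_t$. Hence it equals one on some arc.

Take a leaf $Q$ of $X_s$ above a point of this arc. Avoiding countably many points, assume that $Q$ contains no vertex and meets no type $j$ rung of height $s_j$, $t_j$ or $L_j$. Call the rungs in $Q$ *inner*. Exactly one rung of $X_t$ leaves $Q$; call it the *exit*. Call the other rungs of $X_L$ leaving $Q$ *outer*.

Let $l_j$ be the greatest height of an inner rung of type $j$. Let $\tau_j$ be the least height of an outer rung of type $j$, or $L_j$ if there is none. By construction,
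$$l_j\ge t_j/2,\qquad \tau_j>t_j,\qquad \sum_j\tau_j>\eta.$$

**Step 4: move $Q$ to a node, keeping $\sum\tau_j>\eta$.** Move $Q$ transversely through the leaves at unit speed. There are two possible directions of motion. For either one, Step 3 shows that some point of $Q$ reaches a node by time $\delta$. Let $y_*\le\delta$ be the first such time.

Until then, the height of every rung changes with constant slope $\pm1$. Only the following changes can occur.

- A point reaches a cusp along its stem. It splits into two points joined by a new inner rung, and each rung at that point follows its leg into one branch.
- The reverse happens. The disappearing rung is inner, since the exit and the outer rungs have height greater than $\delta$ throughout.
- An outer rung appears or disappears at height $L_j$.

So $Q$ remains a finite tree with a single exit. The functions $l_j,\tau_j$ are continuous and positive on $[0,y_*]$.

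Delete an inner type $k$ rung of height $l_k$, and apply (1) to the component not meeting the exit. By continuity, at all times we have
$$\min(l_k,\tau_k)+\sum_{i\ne k}\tau_i\le\eta.$$
Whenever $\sum\tau_i>\eta$, it follows that
$$l_k<\tau_k\quad\text{and}\quad l_k+\sum_{i\ne k}\tau_i\le\eta\qquad\text{for every }k.\tag{2}$$
In particular $\tau_j<\eta$ initially. Choose an outer rung $\rho_j$ of type $j$ realizing $\tau_j$ at time zero. It persists until $y_*$, since $\eta+\delta<L_j$. Choose the direction of motion so that the sum of the heights of the $\rho_j$ does not decrease.

We claim that each $\rho_j$ realizes $\tau_j$ until $y_*$. Otherwise, consider the last time up to which they all do. At this time (2) holds, and some $\rho_j$ has the same height as another outer rung $\rho'$ of type $j$, with opposite slope. These two rungs are translates of each other.

By (2), the parameter $l=(l_k)$ is subcritical, so $Q$ is disjoint from its nontrivial translates. Put $t^*_j=\tau_j$ and $t^*_k=l_k$ for $k\ne j$. The path in $Q$ from $\rho_j$ to $\rho'$, together with $\rho_j$, projects to a cycle of $X_{t^*}$. Again by (2), $|t^*|\le\eta$, with strict inequality if $b\ge3$. So $b=2$ and $t^*$ is critical.

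By Lemma 3.5, this cycle contains the top rung of the other type. The height of that rung has the same slope as one of $\rho_j,\rho'$. Move $Q$ slightly in the direction in which these two heights decrease. The leaf path between the two rungs persists. Thus the corresponding legs end with the same germ in $G_{s^*}$, for $s^*<t^*$ close to $t^*$. The loop of Lemma 3.5 is then not immersed, a contradiction.

This proves the claim, so $\sum\tau_j>\eta$ at time $y_*$.

**Step 5: eliminate a used turn.** At time $y_*$, a point of $Q$ arrives at a node through a direction $e$. Exactly one rung at that moving point is the exit or leads towards it. By Step 2, there is a used turn $\theta$ containing $e$ that the leg of this rung does not cross there.

Consider an embedded leaf path starting at this node with a rung whose leg crosses $\theta$, and having no node in its interior. It starts away from the exit. It therefore stays in $Q$ until it takes a rung of some type $j$ and height at least $\tau_j$.

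Choose a critical $t^\circ$ with $0<t^\circ_j<\tau_j$, avoiding the heights of the rungs in $Q$. Choose $s<t^\circ<s'$, with $s$ generic, so that $s'_j<\tau_j$ and no inner type $j$ rung has height in $[s_j,s'_j]$. Advance using the intervals $[s_j,s'_j]$.

The new system has surplus. The turn $\theta$ fails the property in Lemma 4.1(b), so the complexity has decreased. By induction $b=2$, and the new system has a cycle at an interior critical parameter. The same then holds for the original system. ∎

**Proposition 4.4.** *For a system of two zippers with surplus, some $g\ne1$ stabilizes a leaf of $X_t$ for every critical $t$.*

*Proof.* The critical parameters form a segment. By Proposition 4.3, some $g\ne1$ stabilizes a leaf at an interior parameter. The set of parameters at which $g$ does so is closed, by Lemma 3.1(c). It suffices to show that it is open in the interior of the segment.

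Let $t$ be an interior point of this set. Choose a generic $s<t$ close to $t$, with $s_i\not\equiv\pm t_j\pmod\Lambda$. By Lemma 3.5, $V_1$ and $V_2$ form an immersed loop in $G_s$, and $g$ is conjugate to a power of this loop. After renaming legs,
$$u_1(t_1)=u_2(t_2)=z,\qquad v_1(t_1)=v_2(t_2)=z'$$
in $G_s$. Neither point is a cusp of the advanced system. Moreover $z\neq z'$, since otherwise there would be a cycle at the subcritical parameter $(t_1,s_2)$.

Let $u_1,u_2$ arrive at $z$ through directions $e_1\ne e_2$. Suppose $u_1$ continues in a direction $e_3\ne e_2$. Truncate the advanced zippers at $t_1+\varepsilon$ and $t_2$, with $\varepsilon$ small. This system has surplus, and $z$ is a node.

The loop covers $e_2$ exactly twice, once by the end of $u_2$. Hence $e_2$ belongs to exactly one used turn. The turn $\{e_1,e_3\}$ is legal. Lemma 4.2 now gives three zippers with surplus, contradicting Proposition 4.3.

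Thus $u_1$ continues backwards along $u_2$. The same argument applies to the other three legs. For small $r$ of either sign, we obtain
$$u_1(t_1+r)=u_2(t_2-r),\qquad v_1(t_1+r)=v_2(t_2-r)$$
in $G_s$. So the cycle persists at $t+(r,-r)$, in the same homotopy class. ∎

## 5. Morphisms that shorten a simple element

Call a zipper *full* if its length equals the volume of its model. Its *limit* is the tree $S_\eta$ of Lemma 3.3. To *zip* a shorter zipper is to pass to the model given by Lemma 3.2. Zipping preserves legality of paths.

**Lemma 5.1.** *Let $R$ be a minimal arational tree that is not free, or is the limit of a full zipper. Every model of $R$ can be changed by finitely many zips into a model with a full zipper.*

*Proof.* Suppose not. Then any two points $x,x'$ of the model's universal cover can be joined by a legal, possibly degenerate, path after finitely many zips. Indeed, at an illegal turn of $[x,x']$, take the longest zipper contained in the two adjacent maximal legal segments. It is shorter than the volume, since otherwise we could truncate it to a full zipper. Zipping it reduces the number of maximal legal segments.

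Suppose $w\ne1$ fixes a point of $R$. Choose a preimage $x$ of that point. The procedure would identify $x$ with $wx$, contradicting freeness of the action on the model.

Suppose instead that $R$ is the limit of a full zipper $(u,v)$ in a graph $H$. Subdivide $H$ at the ends of the legs. Lift the vertices of the subdivided $\tilde H$ equivariantly to the given model, preserving their images in $R$. Apply the procedure to the endpoints of one edge in each orbit, and to the terminal points of $u$ and $v$.

We obtain a model $G'$ and a morphism $\tilde H\to\tilde G'$ compatible with the maps to $R$. The images of $u$ and $v$ are legal and have the same endpoints, so they coincide. The morphism therefore factors through every $\tilde H_s$. This is impossible: $H_s$ has arbitrarily short essential loops and $G'$ does not. ∎

**Proposition 5.2.** *Let $R$ be as in Lemma 5.1, and let $h:R\to T$ be a morphism to a minimal arational tree. Suppose $\ell_T(a)<\ell_R(a)$ for a simple element $a$. Then there are a punctured surface tree $S$, a morphism $S\to R$, and a turn $\{d,cd\}$ at the fixed point of its boundary element $c$, such that this turn is folded in $T$ but not in $R$.*

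*Proof.* Write $F=A*\langle w\rangle$ with $a\in A$. Attach to $R_A/A$ an edge corresponding to a nondegenerate arc from a point of $R_A$ to a point of $wR_A$. This gives a model of $R$ in which the axis of $a$ is legal. Since $h$ shortens $a$, the axis crosses a turn $\theta$ that is folded in $T$ but not in $R$.

By Lemma 5.1, we may assume this model has a full zipper. Zip almost all of it, keeping the remainder as a full zipper. The remaining legs embed in $T$, because $h$ is a morphism. The new graph is also a model of $T$: apply Lemma 3.4, for $R$, to an interior subarc of any arc that embeds in $T$. Avoiding countably many stopping times, we can keep the cusp out of the orbit of the base point of $\theta$.

Call this model $G$, and its volume $\eta$. The turn $\theta$ starts a second zipper for $T$, of some small length $\varepsilon$. The two zippers have surplus. By Proposition 4.4, some $g\ne1$ stabilizes a leaf at every parameter $(\eta-r,r)$ with $0\le r\le\varepsilon$.

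Taking $r=0$ shows that the limit $S$ of the first zipper is a punctured surface tree. It maps to $R$ by a morphism, because this zipper is also a zipper for $R$. Apply Lemma 3.5 to the first zipper alone. For small $r>0$, the path $V_1$ is an immersed loop in $G_{(\eta-r,0)}$ representing the boundary element $c$. The axis of $g$ projects to this loop.

In $G_{(\eta-r,0)}$, the second zipper truncated at $r$ is full, and $g$ is elliptic in its limit. So the axis of $g$ does not embed in that limit. By Lemmas 3.3 and 3.1(a), the loop $V_1$ crosses $\theta$.

The turns inside the legs of $V_1$ are not folded in $T$, and its cusp turn is folded in $R$. Hence $\theta$ is the turn at the common endpoint of the legs. In the universal cover their terminal points differ by a boundary element $c$. Their terminal directions have a common image $d$ in $S$. Thus a lift of $\theta$ maps to $\{d,cd\}$. ∎

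**Lemma 5.3.** *Any two morphisms $S\to T_1$ and $S\to T_2$ factor through a surjective morphism $S\to R$, with morphisms $R\to T_i$ that fold no common turn.*

*Proof.* Call a path in $T_1\times T_2$ *straight* if both coordinates are unit-speed geodesics. Two straight paths from one point agree on a closed initial segment and are disjoint afterwards. So, exactly as for words in a free group, a finite concatenation of straight paths has a unique reduced form, obtained by cancelling backtracks. The reduced paths from a base point form an ℝ-tree.

Each arc of $S$ maps to such a concatenation. Hence $S$ maps piecewise isometrically to this tree of reduced paths. Let $R$ be its image. The distance between the images of $x$ and $x'$ is the reduced length of the image of $[x,x']$. This is $F$-invariant, so $F$ acts on $R$.

The endpoint maps $R\to T_i$ are morphisms. They fold no common turn, because arcs of $R$ map to reduced paths. ∎

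## 6. Proofs of the main results

**Theorem A, necessity.** Let $T$ be minimal and arational. A nontrivial discrete subgroup cannot have dense orbits on a subtree, so $T$ has no reducing factor. If $T$ is free, it is very small, and Reynolds's theorem lets us take $R=T$.

Suppose $T$ is not free. It has a model, by the construction at the start of the proof of Proposition 5.2. Lemmas 5.1 and 3.3 give a morphism $S_0\to T$, where $S_0$ is very small, arational, and the limit of a full zipper. If this morphism preserves the lengths of simple elements, take $R=S_0$. It has type 1 or 2 by Reynolds's theorem.

Otherwise, Proposition 5.2 gives a punctured surface tree $S$ and a morphism $S\to T$ folding a turn $\{d,cd\}$. By Lemma 2.1(a), the closed surface tree $\bar S$ is defined. Apply Lemma 5.3 to $S\to T$ and $S\to\bar S$, obtaining $R$. This tree is indecomposable, hence minimal, so it has type 3. It is not free, and it is arational because $\ell_R\ge\ell_T$.

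Suppose $R\to T$ shortens a simple element. Proposition 5.2 gives a punctured surface tree $S'\to R$, with boundary element $c'$, and a turn $\{d',c'd'\}$ folded in $T$ but not in $R$. The element $c'$ is elliptic in $R$, hence in $\bar S$. By Lemma 2.1(b), it acts trivially on $\bar S$. The image of this turn in $R$ is therefore folded in both $T$ and $\bar S$, contrary to the choice of $R$.

So $R\to T$ preserves the lengths of simple elements. ∎

Every tree of type 1, 2 or 3 is indecomposable, and $R\to T$ is onto by minimality. This proves **Corollary B(1)**.

**Agreement with Reynolds's definition.** We have noted that a discrete factor does not reduce. Conversely, suppose some proper free factor is not discrete on a tree $T$. Choose one, $A$, of least rank. If $A$ fixes a point, it reduces $T$. Otherwise $A$ has rank at least two, and $T_A$ is an arational $A$-tree. By Corollary B(1), it has dense orbits, so $A$ again reduces $T$.

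**Theorem A, sufficiency.** Every proper free factor is discrete on $R$. For types 1 and 2, this follows from Reynolds's theorem and the preceding paragraph. For type 3, it follows from Lemma 2.1(b) and $\ell_R\ge\ell_{\bar S}$. Equality of lengths on simple elements transfers this property to $T$. Finally, $F$ is not discrete on $R$, and $\ell_T\le\ell_R$. So $T$ is arational. ∎

**Corollary B(2) and (3).** Translates of a stable arc that overlap in an arc have the same stabilizer. Indecomposability therefore implies that every arc is stable. Any two arcs overlap a common arc, so all arc stabilizers equal the kernel $K$ of the action. Thus $\Gamma=F/K$ acts with trivial arc stabilizers. If $K=1$, then $T$ is very small and Reynolds's theorem applies.

Suppose $K\ne1$. The group $\Gamma$ is not cyclic, as $T$ is indecomposable. It is not a nontrivial free product either. Otherwise Grushko's theorem would give $F=A*B$, with $A$ and $B$ mapping onto the two factors. Both inject by arationality, forcing $K=1$.

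Guirardel's structure theorem [Gui, Main Theorem] now expresses $T$ as a graph of actions. Each vertex action is simplicial, is an action on a line, or is dual to an arational measured foliation on a compact 2-orbifold. An indecomposable tree equals one of its vertex trees [Gui], and is not simplicial.

If $T$ is a line, then $N=2$, since a free group of rank two cannot be discrete on a line. Both generators act by translations, so $T$ is dual to an irrational linear foliation of the torus. ∎

**Remark 6.1.** The morphism in Theorem A need not be injective. Given a punctured surface tree $S$, make $p$ a cone point of order $k\ge2$. Let $T_k$ be the dual tree of the resulting orbifold foliation, on which $F$ acts through $F/\langle\!\langle c^k\rangle\!\rangle$.

The proof of Lemma 2.1(b), applied in a finite surface cover, shows that $T_k$ is arational. No conjugate of $c$ fixes an arc in $T_k$. Proposition 5.2 therefore shows that the non-injective morphism $S\to T_k$ preserves the length of every simple element. So the actions of the proper free factors do not determine the tree.
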